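\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Smooth reflexive polytopes with non-log-concave $h^*$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a smooth reflexive polytope, that is, the anticanonical polytope of a toric Fano manifold $X$. The Ehrhart function of $P$ is $m \mapsto h^0(X,-mK_X)$, and the $h^*$-vector of $P$ is the $h$-vector of the anticanonical ring. In this paper, we show that neither sequence has to be log-concave. In fact, every finite pattern of strict log-concavity and strict log-convexity occurs at consecutive indices, for both sequences at once and with margins exponential in the dimension. Our examples come from generalized Bott manifolds and have regular unimodular flag triangulations. For smooth Gorenstein polytopes, the pattern can be prescribed from the second index on. As consequences, the $h^*$-polynomial of a smooth reflexive polytope need not be real-rooted, and no dilation factor independent of the dimension restores log-concavity.
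\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $P$ be a lattice polytope of dimension $d$, and let $L_P(m)$ be the number of lattice points in $mP$. The \emph{$h^*$-vector} of $P$ is defined by
\begin{equation}\label{eq_hstar}
\sum_{m \geq 0} L_P(m) q^m = \frac{h_0^*(P) + h_1^*(P) q + \cdots + h_d^*(P) q^d}{(1-q)^{d+1}}.
\end{equation}
Its entries are non-negative integers by a theorem of Stanley~\cite{Sta80}. When $P$ has the integer decomposition property (IDP for short), $h^*(P)$ is the $h$-vector of a standard graded Cohen--Macaulay domain. Conjectures of Stanley~\cite{Sta89} and Brenti~\cite{Bre94} on the unimodality and log-concavity of such vectors have guided much work in Ehrhart theory. Ferroni and Higashitani~\cite{FH24} survey this work and raise the analogous problem for the sequence $L_P$ itself.

It is now known that the IDP alone is not enough. Hofscheier, Kurylenko, and Nill found IDP polytopes whose $h^*$-vectors are not log-concave~\cite{HKN25}, and a very ample polytope whose $h^*$-vector is not unimodal~\cite{HKN26}. Ferroni~\cite{Fer26} then disproved the unimodality conjecture for IDP polytopes, even among smooth polytopes, and obtained negative results on log-concavity as well.

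Gorenstein polytopes behave better. Their $h^*$-vectors are symmetric. They are also unimodal if there is a regular unimodular triangulation, by Bruns and R\"omer~\cite{BR07}, and more generally under the IDP, by Adiprasito, Papadakis, Petrotou, and Steinmeyer~\cite{APPS}. In particular, the smooth counterexamples to the unimodality conjecture are not Gorenstein.

In this paper, we impose smoothness and reflexivity together. Smooth reflexive polytopes are the anticanonical polytopes of toric Fano manifolds, and there are finitely many in each dimension. Corey and Payne~\cite{CP26} proved that all of them in dimension at most nine have \emph{quadratic} (that is, regular, unimodular, and flag) triangulations. Ohsugi and Tsuchiya~\cite{OT26} proved that the duals of pseudo-symmetric smooth Fano polytopes are magic positive. This implies that their $h^*$-polynomials are real-rooted (see~\cite{FH24}), and hence that both $h^*(P)$ and $L_P$ are log-concave. To our knowledge, the following question has remained open.

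\begin{Question}\label{Q_main}
Let $P$ be a smooth reflexive polytope. Is $h^*(P)$ log-concave? Is $L_P$ log-concave?
\end{Question}

To state our answer, for a sequence $a=(a_m)$ with $a_{m-1},a_m,a_{m+1}>0$ we put
\[
\Lambda_m(a) \coloneqq \log \frac{a_{m-1}a_{m+1}}{a_m^2}.
\]
Thus $a$ is log-concave at $m$ exactly when $\Lambda_m(a) \leq 0$. Our main theorem says that the signs of these numbers obey no local rule.

\begin{theorem}[Theorem~\ref{thm_main} and Corollary~\ref{cor_signs}]\label{thm_intro}
Let $\varepsilon_1,\dots,\varepsilon_n \in \{1,-1\}$ and $R>0$. For every sufficiently large integer $s$, there is a smooth reflexive polytope $P$ with a quadratic triangulation such that
\[
\varepsilon_i \Lambda_{s+i}(h^*(P)) > R \quad\text{and}\quad \varepsilon_i \Lambda_{s+i}(L_P) > R \qquad \text{for } 1 \leq i \leq n.
\]
If ``reflexive'' is replaced by ``Gorenstein'', then the same holds for every $s \geq 1$.
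\end{theorem}

The range $s\geq 1$ in the Gorenstein case is optimal, since both sequences are log-concave at $m=1$ for every IDP polytope (see Remark~\ref{rmk_first}). In the reflexive case, we give an example with $(h_6^*)^2<h_5^*h_7^*$ in Example~\ref{ex_six}. The construction has the following further consequences.

\begin{theorem}[Corollaries~\ref{cor_roots}, \ref{cor_dilation}, and \ref{cor_geometry}]\label{thm_intro_2}
Let $n$ be a positive integer.
\begin{enumerate}
\item There is a smooth reflexive polytope whose $h^*$-polynomial is not real-rooted.
\item There is a smooth reflexive polytope $P$ such that none of $h^*(P), h^*(2P), \dots, h^*(nP)$ is log-concave.
\item There are a Fano manifold $X$, a Calabi--Yau manifold $Y$ with a very ample divisor $H$, and a projective manifold $Z$ with very ample canonical divisor such that
\[
h^0(X,-mK_X), \qquad h^0(Y,mH), \qquad h^0(Z,mK_Z)
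\]
are strictly log-convex at $n$ consecutive values of $m$.
\end{enumerate}
\end{theorem}

Statement (2) complements the theorems of Brenti--Welker~\cite{BW09} and Beck--Stapledon~\cite{BS10}, by which the $h^*$-polynomial of $cP$ is real-rooted once $c$ is large in terms of the dimension. We note two limitations. Our polytopes have very large dimension, and they do not decide whether $h^*$-polynomials of smooth reflexive polytopes are always unimodal or $\gamma$-positive.

The proof turns lattice point counting into integer optimization. By adding many stages to a generalized Bott tower, we make $h^*_m$ and $L_P(m)$ grow at the rate of the largest term of a finite sum. For a suitable tower, this rate is governed by the optimum of a maximum coverage problem with $m$ choices, which need not be concave in $m$. The coverage problem lives on a unimodular simplex, and a reflexive polytope has such a simplex only as a proper face. The main point is to force the optimum onto that face at a cost which is too small to restore concavity.

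The paper is organized as follows. In Section~\ref{sec_towers}, we describe the polytopes of generalized Bott manifolds and give a criterion for them to be Gorenstein. In Section~\ref{sec_extension}, we introduce weighted extensions and compute the growth of their $h^*$-vectors. In Section~\ref{sec_coverage}, we construct the coverage functions that we need. In Section~\ref{sec_main}, we define our polytopes, state the main theorem, and derive its corollaries. The main theorem is proved in Section~\ref{sec_proof}.

\section{Generalized Bott manifolds and their polytopes}\label{sec_towers}

In this section, we fix terminology and describe the class of polytopes in which we work. We refer to~\cite{CLS11} for toric varieties.

A lattice polytope is always considered with respect to the lattice points of its affine span. It is \emph{smooth} if the primitive edge directions at each vertex form a lattice basis. It is \emph{Gorenstein of index $r$} if its $r$th dilate contains a lattice point at lattice distance one from every facet. We call it \emph{reflexive} if it is Gorenstein of index one, so we do not distinguish a reflexive polytope from its lattice translates. If $P$ is smooth and reflexive, then the complex toric variety $X_P$ is a Fano manifold and $L_P(m)=h^0(X_P,-mK_{X_P})$.

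\begin{definition}\label{def_tower}
Let $I=B_1\sqcup\dots\sqcup B_N$ be a finite set partitioned into ordered \emph{blocks} with $|B_p|\geq 2$. For each $p$, let $\lambda_p$ be a positive integer, and let $a_{pi}$ be non-negative integers indexed by $i \in B_{<p}\coloneqq B_1\cup\dots\cup B_{p-1}$. The \emph{tower} with these data is
\begin{equation}\label{eq_tower}
P=\Big\{x\in\R_{\geq 0}^I \;\Big|\; \sum_{i\in B_p}x_i=\lambda_p+\sum_{i\in B_{<p}}a_{pi}x_i \quad\text{for } 1\leq p\leq N\Big\},
\end{equation}
with the lattice induced by $\Z^I$. We say that the tower has \emph{index $r$}, where $r$ is a positive integer, if
\begin{equation}\label{eq_index}
|B_p|=r\lambda_p+\sum_{i\in B_{<p}}a_{pi} \qquad\text{for } 1\leq p\leq N.
\end{equation}
\end{definition}

For $m\geq 0$, the dilate $mP$ is obtained by replacing each $\lambda_p$ by $m\lambda_p$ in~\eqref{eq_tower}. The following facts are standard, and we include the short proof.

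\begin{proposition}\label{prop_tower}
A tower $P$ is a smooth lattice polytope of dimension $d=|I|-N$, and it has a quadratic triangulation. If it has index $r$, then it is Gorenstein of index $r$.
\end{proposition}

\begin{proof}
By induction on $p$, all coordinates are bounded on $P$. Choose one element $i_p\in B_p$ for each $p$. The equations in~\eqref{eq_tower} express $x_{i_1},\dots,x_{i_N}$ successively as integral affine functions of the other $d$ coordinates. Hence those $d$ coordinates identify the integer solutions of the equations with $\Z^d$. Setting them to zero gives a lattice point with $x_{i_p}\geq\lambda_p>0$ for all $p$. Near this point, $P$ coincides with the orthant $\R^d_{\geq 0}$. So $\dim P=d$, and the point is a smooth vertex.

Every point of $P$ has a positive coordinate in each block, while at least $d$ coordinates vanish at a vertex. Therefore every vertex is of the above form, and $P$ is a smooth lattice polytope. Since $|B_p|\geq 2$, each $x_i$ is one of the $d$ lattice coordinates at some vertex. Thus the facets of $P$ are given by the equations $x_i=0$, and $x_i$ is the lattice distance to the corresponding facet. Condition~\eqref{eq_index} says that $(1,\dots,1)\in rP$, which proves the Gorenstein property.

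Finally, order the $d$ lattice coordinates block by block. Then $P$ is built from a point by $d$ steps of the form
\[
P' \longmapsto \{(x,\xi) \mid x\in P',\ 0\leq \xi\leq \ell(x)\},
\]
where $\ell$ is an integral affine function that is non-negative on $P'$. Here $\ell$ is the right-hand side of the equation of the current block, minus the coordinates of that block which have already been introduced. Such a step, called a \emph{chimney}, preserves the existence of a quadratic triangulation by~\cite[Theorem~2.8]{HPPS21}.
\end{proof}

\begin{remark}
The proof shows that the primitive collections of the normal fan of $P$ are the blocks $B_1,\dots,B_N$. As they are pairwise disjoint, $X_P$ is an iterated projectivization of sums of line bundles~\cite{Bat91}, that is, a \emph{generalized Bott manifold}~\cite{CMS10}. See~\cite{CLL26} for a recent study of these polytopes. By Proposition~\ref{prop_tower} and~\cite{BR07}, a tower of index $r$ has a symmetric and unimodal $h^*$-polynomial.
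\end{remark}

\begin{example}\label{ex_thin}
For $k\geq 2$, the equations
\[
y+\bar y=2,\qquad x_1+\dots+x_k=1+(k-1)y
\]
define a tower of index one, and hence a smooth reflexive polytope of dimension $k$. Its facet $y=0$ is a unimodular simplex. In the $m$th dilate, a lattice point with $y=0$ has at most $m$ non-zero coordinates $x_j$. Once $y\geq 1$, all $k$ of them can be non-zero.
\end{example}

\section{Weighted extensions of towers}\label{sec_extension}

In this section, we reduce Question~\ref{Q_main} to an optimization problem on the lattice points of the dilates of a fixed tower.

\begin{definition}\label{def_extension}
Let $Q\subset\R^I$ be a tower of index $r$. A \emph{weight} on $Q$ is a non-zero vector $w\in\Z_{\geq 0}^I$. The \emph{extension} $Q[w]$ is the tower obtained from $Q$ by appending $w_i$ new blocks for each $i\in I$, where each of these blocks has $r+1$ coordinates with sum $1+x_i$. For $m\geq 0$, we define
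\begin{equation}\label{eq_G}
G_{Q,w}(m)\coloneqq\max_{x\in mQ\cap\Z^I}\ \prod_{i\in I}\binom{m+x_i+r}{r}^{w_i}.
\end{equation}
\end{definition}

The new blocks satisfy~\eqref{eq_index}. Hence $Q[w]$ is again a tower of index $r$, and its dimension is $\dim Q+r\sum_i w_i$.

\begin{proposition}\label{prop_growth}
Let $Q$ be a tower of index $r$ with a weight $w$. Put $G=G_{Q,w}$ and $P_t=Q[tw]$ for $t=1,2,\dots$. Then $G$ is strictly increasing. Moreover, for all integers $m\geq 0$ and $c\geq 1$, we have $h_m^*(cP_t)>0$ for large $t$, and
\[
\lim_{t\to\infty}\frac{\log L_{P_t}(m)}{t}=\log G(m),\qquad
\lim_{t\to\infty}\frac{\log h^*_m(cP_t)}{t}=\log G(cm).
\]
\end{proposition}

\begin{proof}
Let $x$ attain the maximum in~\eqref{eq_G}, and let $v$ be a vertex of $Q$. Then $x+v$ is a lattice point of $(m+1)Q$, and $m+1+x_i+v_i>m+x_i$ for all $i$. Since $w\neq 0$, we get $G(m+1)>G(m)$.

A lattice point of $mP_t$ consists of a lattice point $x$ of $mQ$ together with, for each new block attached to $i$, an $(r+1)$-tuple of non-negative integers with sum $m+x_i$. Therefore
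\[
L_{P_t}(m)=\sum_{x\in mQ\cap\Z^I}\ \prod_{i\in I}\binom{m+x_i+r}{r}^{tw_i},
\]
and so
\begin{equation}\label{eq_sandwich}
G(m)^t\leq L_{P_t}(m)\leq L_Q(m)\,G(m)^t.
\end{equation}
This gives the first limit. Put $d_t=\dim P_t$, which is $O(t)$. By~\eqref{eq_hstar}, we have
\[
h_m^*(cP_t)=L_{P_t}(cm)+\sum_{j=1}^m(-1)^j\binom{d_t+1}{j}L_{P_t}(c(m-j)).
\]
By~\eqref{eq_sandwich}, the $j$th term of the sum is $O\big(t^jG(c(m-j))^t\big)$. This is $o\big(G(cm)^t\big)$ because $G$ is strictly increasing. Hence $h_m^*(cP_t)=(1+o(1))L_{P_t}(cm)$, and the remaining assertions follow.
\end{proof}

In particular, for every $m\geq 1$ we have
\begin{equation}\label{eq_limit}
\lim_{t\to\infty}\frac{\Lambda_m(h^*(P_t))}{t}=\lim_{t\to\infty}\frac{\Lambda_m(L_{P_t})}{t}=\Lambda_m(G_{Q,w}).
\end{equation}

\section{Coverage functions with prescribed second differences}\label{sec_coverage}

In this section, we construct the combinatorial input of our towers. For a function $g$ on the non-negative integers, we write
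\[
\Delta g(m)\coloneqq g(m-1)-2g(m)+g(m+1).
\]

\begin{definition}
A \emph{coverage system} $(J,\E,\omega)$ consists of a finite set $J$ with $|J|\geq 2$, a non-empty family $\E$ of non-empty subsets of $J$, and a positive rational number $\omega_E$ for each $E\in\E$. Its \emph{coverage function} $f$ and its \emph{profile} $g$ are
\[
f(S)\coloneqq\sum_{\substack{E\in\E\\ E\cap S\neq\emptyset}}\omega_E \quad (S\subset J),\qquad
g(m)\coloneqq\max\{f(S)\mid S\subset J,\ |S|\leq m\}.
\]
\end{definition}

Computing $g(m)$ is the classical maximum coverage problem. Although $f$ is submodular, the profile need not be concave.

\begin{example}\label{ex_star}
Let $J=\{0,1,2,3\}$, and let $\E$ consist of the six sets $\{j\}$ and $\{0,j\}$ for $j=1,2,3$, each with $\omega_E=1$. A set $S$ not containing $0$ has $f(S)=2|S|$, and a set containing $0$ has $f(S)=|S|+2$. Hence
\[
g(1)=3,\qquad g(2)=4,\qquad g(m)=6\quad\text{for } m\geq 3,
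\]
so that $\Delta g(2)=1$.
\end{example}

\begin{lemma}\label{lem_profile}
For any $c_1,\dots,c_n\in\Q$, there is a coverage system whose profile satisfies $\Delta g(i+1)=c_i$ for $1\leq i\leq n$.
\end{lemma}

\begin{proof}
Choose $b_1,\dots,b_{n+2}\in\Q$ with $b_i-2b_{i+1}+b_{i+2}=c_i$ for $1\leq i\leq n$. Adding a constant $C$ to all the $b_i$ preserves these equations and increases $b_i/i-b_{i+1}/(i+1)$ by $C/(i(i+1))$. So we may assume that
\begin{equation}\label{eq_ratios}
\frac{b_1}{1}\geq\frac{b_2}{2}\geq\dots\geq\frac{b_{n+2}}{n+2}>0.
\end{equation}
Let $J=J_1\sqcup\dots\sqcup J_{n+2}$ with $|J_i|=i$, and let $\Gamma$ be the complete multipartite graph with these parts. Put $u_j=b_i/i$ for $j\in J_i$, and put $U=(n+2)b_1$. Let $\E$ consist of the edges of $\Gamma$ and all singletons, with
\[
\omega_E=U\quad\text{for an edge }E,\qquad \omega_{\{j\}}=u_j+U(|J|-\deg_\Gamma j).
\]
If $e(S)$ is the number of edges contained in $S$, then $\sum_{j\in S}\deg_\Gamma j-e(S)$ edges meet $S$. Therefore
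\begin{equation}\label{eq_f}
f(S)=U|J|\,|S|+\Big(\sum_{j\in S}u_j-Ue(S)\Big).
\end{equation}

Let $1\leq m\leq n+2$. Since $f$ is monotone, $g(m)$ is attained by a set $S$ with $|S|=m$. If $e(S)\geq 1$, then the term in parentheses in~\eqref{eq_f} is at most $mb_1-U\leq 0$. If $e(S)=0$, then $S\subset J_i$ for some $i\geq m$, and that term equals $mb_i/i$. By~\eqref{eq_ratios}, this is at most $b_m$, with equality for $S=J_m$. Hence $g(m)=U|J|m+b_m$, and the lemma follows.
\end{proof}

The next lemma moves the profile to the right without increasing the amount that remains uncovered.

\begin{lemma}\label{lem_shift}
Let $(J,\E,\omega)$ be a coverage system with coverage function $f$ and profile $g$, and put $F=f(J)$. For $s\geq 1$, add $s-1$ new elements $j$ to $J$, and add their singletons to $\E$ with $\omega_{\{j\}}=F$. Then the profile $g_s$ of the new system satisfies
\[
g_s(s-1+m)=(s-1)F+g(m)\quad\text{and}\quad g_s(m)\leq sF\qquad\text{for all } m\geq 0.
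\]
\end{lemma}

\begin{proof}
The numbers $\omega_E$ of the new system add up to $sF$, which gives the inequality. Consider sets with at most $s-1+m$ elements. Among those containing all the new elements, the largest value of the coverage function is $(s-1)F+g(m)$. A set that misses a new element has value at most $sF-F$, which is no larger.
\end{proof}

\section{Smooth reflexive polytopes with prescribed log-concavity}\label{sec_main}

In this section, we associate two weighted towers to a coverage system and state the main theorem. Let $(J,\E,\omega)$ be a coverage system with $k=|J|$. Fix a positive integer $\kappa$ such that $\kappa\omega_E\in\Z$ for all $E\in\E$. For $x\in\R^J$ and $E\subset J$, we write $x(E)=\sum_{j\in E}x_j$.

\begin{definition}\label{def_towers}
Let $K\geq 2$ be an integer and $\theta>0$ a real number.
\begin{enumerate}
\item The tower $Q_K$ has the blocks $(y,\bar y)$, then $(x_j)_{j\in J}$, and then $(z_{E,l})_l$ for each $E\in\E$, with the equations
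\begin{equation}\label{eq_QK}
y+\bar y=2,\qquad x(J)=1+(k-1)y,\qquad \sum_{l=1}^{1+K|E|}z_{E,l}=1+Kx(E).
\end{equation}
The weight $w_K$ takes the value $\kappa\omega_E$ at the coordinate $z_{E,1}$, the value $\lfloor\kappa\theta\log K\rfloor$ at the coordinate $\bar y$, and the value zero elsewhere.
\item The tower $Q'_K$ has the blocks $(x_j)_{j\in J}$ and then $(z_{E,l})_l$ for each $E\in\E$, with the equations
\begin{equation}\label{eq_QK'}
x(J)=1,\qquad \sum_{l=1}^{k+K|E|}z_{E,l}=1+Kx(E).
\end{equation}
The weight $w'_K$ takes the value $\kappa\omega_E$ at $z_{E,1}$ and the value zero elsewhere.
\end{enumerate}
\end{definition}

By~\eqref{eq_index}, the tower $Q_K$ has index one and the tower $Q'_K$ has index $k$. The first two blocks of $Q_K$ form the polytope of Example~\ref{ex_thin}. The weight at $\bar y$ will keep the maximum in~\eqref{eq_G} on the facet $y=0$.

We can now state the main theorem, whose proof is given in Section~\ref{sec_proof}.

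\begin{theorem}\label{thm_main}
Let $c_1,\dots,c_n\in\R$ and $\delta>0$.
\begin{enumerate}
\item For every sufficiently large integer $s$, there are a tower $Q$ of index one, a weight $w$ on $Q$, and a number $\tau>0$ such that
\begin{equation}\label{eq_main}
\left|\frac{\Lambda_{s+i}(G_{Q,w})}{\tau}-c_i\right|<\delta\qquad\text{for } 1\leq i\leq n.
\end{equation}
\item For every $s\geq 1$, there are a tower $Q$ of some index $r$, a weight $w$ on $Q$, and a number $\tau>0$ such that~\eqref{eq_main} holds.
\end{enumerate}
\end{theorem}

Combined with~\eqref{eq_limit}, this says that the vector $(\Lambda_{s+1}(h^*(P)),\dots,\Lambda_{s+n}(h^*(P)))$ can point arbitrarily close to any given direction. We record the statement about signs, which contains Theorem~\ref{thm_intro}.

\begin{corollary}\label{cor_signs}
Let $\varepsilon_1,\dots,\varepsilon_n\in\{1,-1\}$. For every sufficiently large $s$, there are a constant $\eta>0$ and smooth reflexive polytopes $P$ of arbitrarily large dimension, each with a quadratic triangulation, such that
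\[
\varepsilon_i\Lambda_{s+i}(h^*(P))>\eta\dim P\quad\text{and}\quad\varepsilon_i\Lambda_{s+i}(L_P)>\eta\dim P\qquad\text{for } 1\leq i\leq n.
\]
For smooth Gorenstein polytopes, the same holds for every $s\geq 1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm_main} with $c_i=\varepsilon_i$ and $\delta=1/2$, so that $\varepsilon_i\Lambda_{s+i}(G_{Q,w})>\tau/2$. By Proposition~\ref{prop_tower}, the polytopes $P_t=Q[tw]$ are smooth, have quadratic triangulations, and are Gorenstein of the same index as $Q$. Their dimension grows linearly in $t$. By~\eqref{eq_limit}, they satisfy the required inequalities for a suitable $\eta$ and all large $t$.
\end{proof}

\begin{remark}\label{rmk_first}
The case $s=0$ is impossible. A polytope $P$ with a unimodular triangulation has the IDP, so its Ehrhart ring is generated in degree one. The same is true for an Artinian reduction of this ring, whose Hilbert function is $h^*(P)$. Hence $L_P(2)\leq L_P(1)^2$ and $h_2^*(P)\leq h_1^*(P)^2$, while $L_P(0)=h_0^*(P)=1$.
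\end{remark}

By Newton's inequalities, a real-rooted polynomial with non-negative coefficients has a log-concave coefficient sequence. Thus Corollary~\ref{cor_signs} with $n=1$ and $\varepsilon_1=1$ gives the following.

\begin{corollary}\label{cor_roots}
There is a smooth reflexive polytope whose $h^*$-polynomial is not real-rooted.
\end{corollary}

Long runs of log-convexity survive dilation.

\begin{corollary}\label{cor_dilation}
For every $n\geq 1$, there is a smooth reflexive polytope $P$ such that $h^*(cP)$ is not log-concave for any $c\in\{1,\dots,n\}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm_main}(1), there are an integer $s$ and a tower $Q$ of index one with a weight $w$ such that $G=G_{Q,w}$ satisfies $\Lambda_{s+i}(G)>0$ for $1\leq i\leq 3n$. That is, $\log G$ is strictly convex on $\{s,\dots,s+3n+1\}$. For each $c\leq n$, this set contains three consecutive multiples $(m-1)c$, $mc$, $(m+1)c$ of $c$, and so
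\[
G(mc)^2<G((m-1)c)\,G((m+1)c).
\]
Proposition~\ref{prop_growth} now gives $\Lambda_m(h^*(cP_t))>0$ for $P_t=Q[tw]$ and all large $t$. A single large $t$ works for all $c\leq n$.
\end{proof}

Finally, we pass to Hilbert functions of projective manifolds.

\begin{corollary}\label{cor_geometry}
For every $n\geq 1$, there are a toric Fano manifold $X$ and smooth divisors $Y\in|-K_X|$ and $Z\in|-2K_X|$ with the following property. If $H=-K_X|_Y$, then the three sequences
\[
h^0(X,-mK_X),\qquad h^0(Y,mH),\qquad h^0(Z,mK_Z)
\]
are strictly log-convex at the same $n$ consecutive values of $m$. Here $K_Y$ is trivial, and $H$ and $K_Z$ are very ample.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm_main}(1), choose $s\geq 2$ and a tower $Q$ of index one with a weight $w$ such that $\Lambda_{s+i}(G_{Q,w})>0$ for $1\leq i\leq n$. Let $X$ be the toric variety of $P_t=Q[tw]$. The divisor $-K_X$ is ample on a smooth toric variety, hence very ample. So smooth divisors $Y$ and $Z$ exist by Bertini's theorem. Adjunction gives $K_Y=0$ and $K_Z=-K_X|_Z$.

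By Demazure vanishing~\cite[Theorem~9.2.3]{CLS11}, we have $H^1(X,-jK_X)=0$ for $j\geq 0$. For $m\geq 2$, the restriction sequences therefore give
\[
h^0(Y,mH)=L_{P_t}(m)-L_{P_t}(m-1),\qquad h^0(Z,mK_Z)=L_{P_t}(m)-L_{P_t}(m-2).
\]
By Proposition~\ref{prop_growth}, both numbers are $(1+o(1))L_{P_t}(m)$ as $t\to\infty$. The claim follows from~\eqref{eq_limit}.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

We begin by computing the function~\eqref{eq_G} for the towers of Definition~\ref{def_towers}.

\begin{proposition}\label{prop_asymptotics}
Fix a coverage system $(J,\E,\omega)$ with profile $g$ and $k=|J|$, and fix $\kappa$, $\theta$, and $m\geq 1$. Put
\begin{equation}\label{eq_Phi}
\Phi(m)\coloneqq\max_{y\in\{0,1,\dots,2m\}}\Big(\theta\log(3m+1-y)+g\big(m+(k-1)y\big)\Big).
\end{equation}
Then, as $K\to\infty$,
\[
\log G_{Q_K,w_K}(m)=\kappa\,\Phi(m)\log K+O(1),\qquad
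\log G_{Q'_K,w'_K}(m)=k\kappa\, g(m)\log K+O(1).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq_QK}, the first two blocks of a lattice point of $mQ_K$ are determined by a pair $(y,x)$ with
\[
y\in\{0,\dots,2m\},\qquad x\in\Z^J_{\geq 0},\qquad x(J)=m+(k-1)y,
\]
and then $\bar y=2m-y$. The set of such pairs is finite and does not depend on $K$. For a given pair, the product in~\eqref{eq_G} is largest when $z_{E,1}=m+Kx(E)$ for every $E\in\E$. Since $Q_K$ has index one, the logarithm of the product is then
\begin{equation}\label{eq_value}
\lfloor\kappa\theta\log K\rfloor\log(3m+1-y)+\sum_{E\in\E}\kappa\omega_E\log\big(2m+1+Kx(E)\big).
\end{equation}
The last logarithm is $\log K+O(1)$ if $E$ meets $\supp x$, and it is $O(1)$ otherwise. Hence~\eqref{eq_value} equals
\[
\kappa\big(\theta\log(3m+1-y)+f(\supp x)\big)\log K+O(1),
\]
where $f$ is the coverage function. For fixed $y$, the possible supports of $x$ are the non-empty subsets of $J$ with at most $m+(k-1)y$ elements. Taking the maximum over $x$ and then over $y$ gives the first formula.

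The tower $Q'_K$ has index $k$. In this case $x\in\Z^J_{\geq 0}$ satisfies $x(J)=m$, and the analogue of~\eqref{eq_value} is
\[
\sum_{E\in\E}\kappa\omega_E\log\binom{2m+Kx(E)+k}{k}=k\kappa\, f(\supp x)\log K+O(1).
\]
Taking the maximum over $x$ gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
After approximating the $c_i$ and decreasing $\delta$, we may assume that $c_1,\dots,c_n\in\Q$. Take a coverage system as in Lemma~\ref{lem_profile}, and let $F=\sum_{E}\omega_E$. The number $F$ does not depend on $s$. For $s\geq 1$, we apply Definition~\ref{def_towers} and Proposition~\ref{prop_asymptotics} to the enlarged system of Lemma~\ref{lem_shift}. Its profile $g_s$ satisfies
\begin{gather}
\Delta g_s(s+i)=c_i\qquad\text{for } 1\leq i\leq n,\label{eq_second}\\
(s-1)F\leq g_s(m)\leq sF\qquad\text{for } m\geq s.\label{eq_window}
\end{gather}

\smallskip
\noindent\textbf{Case 1: towers of arbitrary index.}
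Let $s\geq 1$ and $\tau=k\kappa\log K$. By Proposition~\ref{prop_asymptotics} and~\eqref{eq_second}, we have
\[
\lim_{K\to\infty}\frac{\Lambda_{s+i}(G_{Q'_K,w'_K})}{\tau}=c_i\qquad\text{for } 1\leq i\leq n.
\]
Taking $K$ large proves (2).

\smallskip
\noindent\textbf{Case 2: towers of index one.}
Put $\theta=F(3s+3n+4)$. We first claim that
\begin{equation}\label{eq_on_face}
\Phi(m)=\theta\log(3m+1)+g_s(m)\qquad\text{for } s\leq m\leq s+n+1,
\end{equation}
that is, the maximum in~\eqref{eq_Phi} is attained at $y=0$. For $m$ in this range, we have
\[
\theta\log\frac{3m+1}{3m}\geq\frac{\theta}{3m+1}\geq F.
\]
Together with~\eqref{eq_window}, this shows that for every $y\geq 1$,
\[
\begin{split}
\theta\log(3m+1-y)+g_s\big(m+(k-1)y\big)&\leq\theta\log(3m)+sF\\
&\leq\theta\log(3m+1)+(s-1)F\\
&\leq\theta\log(3m+1)+g_s(m).
\end{split}
\]
This proves the claim.

Next, let $m=s+i$ with $1\leq i\leq n$. By~\eqref{eq_second} and~\eqref{eq_on_face},
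\[
\Delta\Phi(m)=c_i-\theta\log\frac{(3m+1)^2}{(3m-2)(3m+4)}=c_i-\theta\log\left(1+\frac{9}{(3m-2)(3m+4)}\right).
\]
Since $3m-2>3s$, we obtain
\[
|\Delta\Phi(s+i)-c_i|\leq\frac{\theta}{s^2}=\frac{F(3s+3n+4)}{s^2}.
\]
The right-hand side is less than $\delta/2$ for every sufficiently large $s$. Fix such an $s$, and put $\tau=\kappa\log K$. By Proposition~\ref{prop_asymptotics},
\[
\lim_{K\to\infty}\frac{\Lambda_{s+i}(G_{Q_K,w_K})}{\tau}=\Delta\Phi(s+i)\qquad\text{for } 1\leq i\leq n.
\]
Hence~\eqref{eq_main} holds for $Q=Q_K$ and $w=w_K$ when $K$ is large. This proves (1).
\end{proof}

We close with an example in which log-concavity fails at a small index.

\begin{example}\label{ex_six}
Take the coverage system of Example~\ref{ex_star}, and add four new elements $j$ with $\omega_{\{j\}}=2$. Then $k=8$, we may take $\kappa=1$, and the numbers $\omega_E$ add up to $14$. Comparing the possible numbers of new elements in a set, we find that the profile satisfies
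\[
g(5)=11,\qquad g(6)=12,\qquad g(7)=14.
\]
Let $\theta=38$. Since $38\log(19/18)\geq 2=14-g(6)$, the maximum in~\eqref{eq_Phi} for $m=6$ is attained at $y=0$. Using $y=0$ as a lower bound for $m=5$ and $m=7$, we get
\[
\Phi(5)\geq 38\log 16+11,\qquad \Phi(6)=38\log 19+12,\qquad \Phi(7)\geq 38\log 22+14.
\]
Therefore
\[
\Delta\Phi(6)\geq 1-38\log\frac{361}{352}\geq 1-\frac{38\cdot 9}{352}>0.
\]
Choose $K$ large and then $t$ large. By Proposition~\ref{prop_asymptotics} and~\eqref{eq_limit}, the smooth reflexive polytope $P=Q_K[tw_K]$ satisfies
\[
h_6^*(P)^2<h_5^*(P)\,h_7^*(P)\quad\text{and}\quad L_P(6)^2<L_P(5)\,L_P(7).
\]
\end{example}

In Case~2, the weight at $\bar y$ contributes a concave term whose second difference is of order $1/s$. We do not know whether a lower bound on $s$ is needed in Theorem~\ref{thm_main}(1). The first undecided case is the following.

\begin{Question}
Does every smooth reflexive polytope $P$ satisfy $L_P(2)^2\geq L_P(1)L_P(3)$ and $h_2^*(P)^2\geq h_1^*(P)h_3^*(P)$?
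\end{Question}

\end{document}
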